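\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\title{The First Law as a Condition for Staticity in Einstein-Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bRic}{\mathbf{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

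\begin{document}
\maketitle

\begin{abstract}
McCormick \cite{M1} proved that asymptotically flat Einstein-Yang-Mills data satisfies the first law, $dm+V_\infty\cdot dQ=0$, exactly when it is stationary in a generalised sense. We show that for source-free data the first law forces much more. The potential $V_\infty$ always extends to a parallel section outside a compact set, so a non-central potential can occur only if the field is reducible there. If there is no ergoregion, then the two terms of the first law vanish separately, the charge is zero, and the data is a slice of a real-analytic, static, purely magnetic solution.

In particular, strictly stationary Einstein-Yang-Mills solitons can neither rotate nor carry an electric field. This proves the conjecture of van der Bij and Radu \cite{BR} for such solitons, with an arbitrary compact gauge group and no spatial symmetry. For analytic solutions, including non-rotating black holes, we also remove the hypothesis $V_\infty\cdot Q=0$ from the staticity theorems of Sudarsky and Wald \cite{SW1}.
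\end{abstract}

\section{Introduction}

A stationary solution of the Einstein-Yang-Mills equations carries a Killing field $T$, timelike near infinity, and an electric potential $V$, which describes the gauge rotation accompanying the flow of $T$. The limit $V_\infty$ of the potential is conjugate to the electric charge $Q$. In the absence of a horizon, the first law of black hole mechanics reads
\begin{equation}\label{firstlaw}
dm+V_\infty\cdot dQ=0,
\end{equation}
where $m$ is the ADM mass. Building on work of Bartnik \cite{phasespace}, McCormick \cite{M1} showed that the solutions of the constraint equations form a Hilbert manifold, and that (\ref{firstlaw}) holds at a point of it if and only if the data admits a generator $(T,V)$ of this kind. This confirmed a conjecture of Sudarsky and Wald \cite{SW1}. Versions with an interior boundary were obtained in \cite{M2} and, for pure gravity, in \cite{M3,An}.

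These results do not say which $V_\infty$ can occur, or which stationary solutions are obtained. For a Maxwell field, $V_\infty$ is removed by subtracting a constant from $V$. For a non-abelian field one may only subtract a parallel section, and a general connection has none. We prove that the field equations supply this section. Our main result, Theorem \ref{main}, is set in the phase space of \cite{M1}, with no additional regularity or decay. It states that source-free data satisfying (\ref{firstlaw}) has a parallel section near infinity with limit $V_\infty$. If $T$ is everywhere timelike, it states further that the solution is static and purely magnetic. One cannot go on to conclude flatness, because of the solitons of Bartnik and McKinnon \cite{BM}.

The article is organised as follows. Section \ref{Sprelim} fixes notation and quotes the results we start from. In Section \ref{Sstationary} we pass from rough initial data to an analytic solution on the space of orbits of $T$. Section \ref{Spotential} contains the central step, which constructs the parallel section on any stationary end, without conditions on the gauge or the magnetic charge. In Section \ref{Sstatic} we deduce staticity theorems for solitons and for non-rotating black holes. Section \ref{Sfirstlaw} returns to the first law.

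Sudarsky and Wald \cite{SW1,SW2} proved staticity of solitons and non-rotating black holes under the hypothesis $V_\infty\cdot Q=0$, using maximal slices whose existence is established in \cite{BCO,CW}. For spherically symmetric $SU(2)$ solitons, electric fields are excluded by \cite{EG,BP}. Without spherical symmetry, Brodbeck, Heusler, Straumann and Volkov \cite{BHSV} found linearised solutions with $V_\infty\cdot Q\neq0$, describing rotating solitons and non-static black holes with zero angular momentum. These suggested that the hypothesis was needed. Van der Bij and Radu \cite{BR} then observed, within an axisymmetric and circular $SU(2)$ ansatz, that $V_\infty\neq0$ makes the asymptotically linearised equations oscillatory. They conjectured that rotating solitons do not exist, and noted that their argument is not a proof. The mechanism behind Section \ref{Spotential} is theirs. What we add is a gauge covariant quantity that obeys a closed differential inequality in the full nonlinear theory, so that no ansatz or asymptotic expansion is needed. The closest rigorous work known to us is that of Chru\'sciel, Nguyen, Tod and Vasy \cite{CNTV}, who used the absence of embedded eigenvalues to exclude non-inheriting Maxwell fields.

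We do not settle the case of a non-analytic solution which has an ergoregion and is reducible near infinity. There we obtain the parallel section outside a compact set, but do not continue it through the ergoregion.

\section{Notation and Preliminary Definitions}\label{Sprelim}

Let $\hat G$ be a compact Lie group. Its Lie algebra carries an invariant inner product $\ip{\cdot}{\cdot}$ and splits orthogonally as $\lie g=\lie z\oplus\lie k$, where $\lie z$ is the centre. Spacetime fields are written in bold. The field equations for a metric $\bg$ and a connection $\bA$ with curvature $\bF$ are
\begin{equation}\label{EYM}
\bRic_{\mu\nu}=2\ip{\bF_{\mu\alpha}}{\bF_\nu{}^\alpha}-\tfrac12\ip{\bF_{\alpha\beta}}{\bF^{\alpha\beta}}\bg_{\mu\nu},\qquad \bD^\mu\bF_{\mu\nu}=0.
\end{equation}
On a spacelike hypersurface with future unit normal $n$, we write $g$ for the induced metric, $K=\nabla n$ for the second fundamental form, and $H=\tr K$. The induced connection is $A$, with derivative $D$ and curvature $F$, and the electric field is $E=-i_n\bF$.

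Let $\M$ be a connected oriented 3-manifold without boundary, which is the union of a compact set and an exterior region of $\mathbb R^3$. Fix a metric $\mathring g$ and a function $r\geq1$ that agree near infinity with the Euclidean metric and with $|x|$. We use the weighted norms
\[
\|\phi\|_{p,\delta}^p=\int|\phi|^pr^{-\delta p-3},\qquad \|\phi\|_{k,p,\delta}=\sum_{j\leq k}\|\mathring\nabla^j\phi\|_{p,\delta-j}.
\]
Thus $L^2_{-3/2}=L^2$ and $L^6_{-1/2}=L^6$, while $\phi\in L^6_{-3/2}$ means $r\phi\in L^6$. We have $W^{k+1,2}_\delta\subset W^{k,6}_\delta$. The following facts are standard; see \cite{AF}, in particular Proposition 2.2 and Theorem 3.1.

\begin{theorem}\label{standard}
\begin{enumerate}[(i)]
\item If $\partial\phi\in L^6_{-3/2}$ on an exterior region, then $\phi$ has a limit $\phi_\infty$ at infinity, and $\phi-\phi_\infty\in W^{1,6}_{-1/2}$.
\item For $\phi\in H^1(\M)$ we have $\|\phi/r\|_{L^2}\leq C\|d\phi\|_{L^2}$.
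\item If $g$ is a metric on $\M$ with $g-\mathring g\in W^{1,6}_{-1/2}$, then $\Delta_g:W^{2,6}_{1/2}\to L^6_{-3/2}$ is surjective. There are harmonic functions $y^i$ on $\M$ with $y^i-x^i\in W^{2,6}_{1/2}$, and these are coordinates near infinity.
\end{enumerate}
\end{theorem}

For large $L$, we denote by $\zeta_L(r)$ a smooth cutoff with values in $[0,1]$, such that
\begin{equation}\label{cutoff}
\zeta_L=1\text{ for }r\leq L,\qquad \zeta_L=0\text{ for }r\geq L^2,\qquad |r\zeta_L'|\leq C/\log L.
\end{equation}

The phase space of \cite{M1} consists of the tuples $G=(g,A,\pi,\varepsilon)$ on the trivial bundle over $\M$, with $\pi=(K-Hg)\sqrt g$ and $\varepsilon=-4E\sqrt g$, such that
\[
g-\mathring g,\ A_{\lie z}\in W^{2,2}_{-1/2},\qquad A_{\lie k}\in W^{2,2}_{-3/2},\qquad \pi,\ \varepsilon\in W^{1,2}_{-3/2}.
\]
Let $\Phi$ be the constraint map of (\ref{EYM}), and let $\mathcal C=\Phi^{-1}(0)$. The formal adjoint $D\Phi_G^*$ of its linearisation acts on triples $\xi=(N,X,V)$ consisting of a function, a vector field and a $\lie g$-valued function. Up to sign, the four components of $D\Phi_G^*\xi$ are the time derivatives of the data given by the evolution equations, with lapse $N$, shift $X$ and $\bA_t=-V$. In particular, $D\Phi^*_G(0,0,U)=0$ means that
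\begin{equation}\label{stabiliser}
DU=0,\qquad [U,E]=0.
\end{equation}
Let $\mathbb P_\mu$ be the ADM energy-momentum and $Q=\frac1{4\pi}\oint_\infty E$ the electric charge.

\begin{theorem}[McCormick \cite{M1}]\label{mccormick}
The set $\mathcal C$ is a Hilbert manifold, on which $\mathbb P$ and $Q$ are smooth. Let $G\in\mathcal C$ and $\xi_\infty=(N^\mu_\infty,V_\infty)\in\mathbb R^{3,1}\oplus\lie g$. Then $N_\infty^\mu d\mathbb P_\mu+V_\infty\cdot dQ$ vanishes on $T_G\mathcal C$ if and only if $D\Phi_G^*\xi=0$ for some $\xi\in\xi_\infty+W^{2,2}_{-1/2}$. Such a $\xi$ is unique.
\end{theorem}

Suppose $\mathbb P$ is future timelike, and put $m=\sqrt{-\mathbb P^\mu\mathbb P_\mu}$. Then $dm=N_\infty^\mu d\mathbb P_\mu$, where $N^\mu_\infty$ is the future unit vector proportional to $\mathbb P^\mu$. When (\ref{firstlaw}) holds on $T_G\mathcal C$, we call the corresponding $\xi$ the \emph{generator}. We say that there is \emph{no ergoregion} if $N>|X|_g$ everywhere.

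\section{The Stationary Equations}\label{Sstationary}

We work with a class of solutions larger than the one produced by Theorem \ref{mccormick}.

\begin{definition}\label{defstat}
A \emph{stationary solution} over a 3-manifold $\Omega$ consists of a Riemannian metric $h$, a function $u>0$, a one-form $\theta$, a connection $\hat A$ on any principal $\hat G$-bundle, and a section $V$ of the adjoint bundle. We require that these are $W^{1,6}_{loc}$ and that
\begin{equation}\label{KK}
\bg=-u^2(dt+\theta)^2+h,\qquad \bA=\hat A-V(dt+\theta)
\end{equation}
solve (\ref{EYM}) weakly on $\mathbb R\times\Omega$. It is a \emph{stationary end} if $\Omega$ is an exterior region and, for some linear function $\ell$,
\begin{equation}\label{decay}
h-\mathring g,\ \ u-1,\ \ \theta-d\ell\in W^{1,6}_{-1/2},\qquad |\bF|\in L^2\cap L^6_{-3/2}.
\end{equation}
A \emph{strictly stationary soliton} is a stationary solution over $\M$ which is a stationary end outside a compact set, and has $\sup u|\theta|_h<1$.
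\end{definition}

The last condition says that the slices of constant $t$ are uniformly spacelike, and $\ell$ allows them to be boosted. Norms of spacetime tensors are taken with $u^2(dt+\theta)^2+h$. No decay is required of the connection. The condition on $\bF$ holds whenever $|\bF|=O(r^{-s})$ with $s>3/2$, so magnetic charges are allowed.

Write $T=\partial_t$, $\Theta=d\theta$, $\mathcal E=\hat DV$ and $\mathcal B=\hat F-V\Theta$. Then
\begin{equation}\label{potential}
\bF=\mathcal B+(dt+\theta)\wedge\mathcal E,\qquad \bD V=i_T\bF.
\end{equation}
Adding an exact form to $\theta$ only changes the time coordinate.

\begin{lemma}\label{development}
Let $G\in\mathcal C$ satisfy (\ref{firstlaw}) with generator $(N,X,V)$. On the set where $N>|X|_g$, the fields
\[
u^2=N^2-|X|_g^2,\qquad\theta=-u^{-2}X^\flat,\qquad h=g+u^{-2}X^\flat\otimes X^\flat,\qquad\hat A=A+V\theta
\]
and $V$ form a stationary solution which induces $G$ on $\{t=0\}$. Outside a compact set it is a stationary end. If there is no ergoregion, it is a strictly stationary soliton.
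\end{lemma}

\begin{proof}
Here (\ref{KK}) is the time-independent metric with lapse $N$, shift $X$ and spatial metric $g$, together with $\bA=A-Vdt$. Two components of $D\Phi_G^*\xi=0$ read
\begin{equation}\label{KID}
\mathcal L_Xg=-2NK,\qquad DV=i_XF-NE.
\end{equation}
They say that $K$ and $E$ are the fields induced on $\{t=0\}$. The other two components and the constraints are then the $3+1$ form of (\ref{EYM}). The $3+1$ identities hold at this regularity, since both sides of each depend continuously in $L^2_{loc}$ on $(g,A,\xi)\in H^2_{loc}$.

Since $N^\mu_\infty$ is a future unit vector, $N>|X|_g$ near infinity and $u\to1$. After a linear change of coordinates, $h\to\mathring g$. The embedding $W^{k+1,2}_\delta\subset W^{k,6}_\delta$ now gives (\ref{decay}), as $E,F\in W^{1,2}_{-3/2}$. Finally $u|\theta|_h=|X|_g/N$, which is continuous and has a limit less than 1.
\end{proof}

We call this solution the \emph{Killing development} of $G$. Part (i) of the next result follows the method of M\"uller zum Hagen \cite{MzH}. In part (ii) we work on unit balls, because $V$ does not decay and so the equations cannot be rescaled to large annuli.

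\begin{proposition}\label{regularity}
\begin{enumerate}[(i)]
\item For any stationary solution, there are real-analytic atlases of $\Omega$ and of the bundle, $W^{2,6}_{loc}$-compatible with the given ones, in which $h,u,\Theta,\hat A$ and $V$ are analytic. Locally, $\theta$ is analytic up to an exact form.
\item On a stationary end $V$ is bounded. There are coordinates near infinity, belonging to this atlas and preserving (\ref{decay}), in which for every $k\geq0$
\begin{equation}\label{pointwise}
|\partial^{k+1}h|+|\partial^{k+1}u|+|\partial^k\Theta|+|\hat D^k\mathcal E|+|\hat D^k\mathcal B|=o(1/r).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=u^2h$. In harmonic coordinates for $\gamma$, consider the collection of differential forms
\[
Z=(d\gamma_{ij},\,du,\,\Theta,\,\mathcal E,\,\mathcal B).
\]
Let $*$ denote bilinear expressions with coefficients analytic in $(\gamma,u)$, and take adjoints with respect to $\gamma$. The Kaluza-Klein reduction of (\ref{EYM}) and of the Bianchi identity (see \cite{BH}) has the form
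\begin{equation}\label{reduced}
\begin{gathered}
\mathrm{Ric}(\gamma)=Z*Z,\qquad\Delta_\gamma u=Z*Z,\qquad d\Theta=0,\qquad d^*\Theta=Z*Z,\\
d_{\hat A}\mathcal E=[\mathcal B,V],\quad d_{\hat A}^*\mathcal E=Z*Z,\quad d_{\hat A}\mathcal B=-\mathcal E\wedge\Theta,\quad d^*_{\hat A}\mathcal B=Z*Z+V*\mathcal E.
\end{gathered}
\end{equation}
By smooth approximation, this reduction and its covariance under $W^{2,6}$ changes of coordinates and gauge are valid in $W^{-1,6}_{loc}$. In harmonic coordinates we have $\Delta_\gamma\gamma_{ij}=-2\mathrm{Ric}_{ij}+Z*Z$. Hence
\begin{equation}\label{hodge}
(d+d^*)Z=(Z,\hat A,V)*Z.
\end{equation}
On a ball where the rescaled $L^6$ norm of $\hat F$ is small, Uhlenbeck's theorem \cite{U,W} gives a gauge in which $\hat A$ is controlled in $W^{1,6}$ by that norm, and
\begin{equation}\label{gauge}
\partial_i\hat A_i=0,\qquad d\hat A=\mathcal B+V\Theta-\tfrac12[\hat A\wedge\hat A],\qquad dV=\mathcal E-[\hat A,V].
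\end{equation}

We apply interior $L^p$ estimates on shrinking balls. The operator in (\ref{hodge}) is elliptic with $W^{1,6}$ leading coefficients. Its right side is in $L^3$, and by Friedrichs' lemma its commutators with mollifiers, applied to $Z\in L^6$, are bounded in $L^3$. So $Z\in W^{1,3}\subset L^{12}$. The right side is then in $L^6$, and $Z\in W^{1,6}$. For $k\geq1$ the space $W^{k,6}$ is an algebra. Thus if $Z,\hat A,V\in W^{k,6}$, then (\ref{hodge}) and (\ref{gauge}) place them in $W^{k+1,6}$. All of these fields are therefore smooth.

For (i), normalise the coordinates so that $\gamma_{ij}=\delta_{ij}$ at the centre of the ball, and add an exact form to $\theta$ so that $\partial_i\theta_i=0$. Then $\theta$ is smooth. With the two gauge conditions, (\ref{reduced}) gives an analytic second order system for $(\gamma,u,\theta,\hat A,V)$, whose principal part at the centre is the Laplacian on each component. By Morrey's theorem \cite{Morrey}, the fields are analytic near the centre. Transitions between charts are analytic because they are harmonic. Transitions between gauges are analytic because they solve $d\sigma=\sigma\hat A'-\hat A\sigma$.

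For (ii), we have $|d|V||\leq|\mathcal E|\in L^6_{-3/2}$, so $V$ is bounded by Theorem \ref{standard}(i). Extend $\gamma$ from a neighbourhood of infinity to $\mathbb R^3$, and use the harmonic coordinates of Theorem \ref{standard}(iii). Then $rZ$ and $r\hat F$ lie in $L^6$, so the $L^6$ norms of $Z$ and $\hat F$ on the unit ball $B_1(x)$ are $o(1/r)$. The argument above bounds all derivatives of $Z,\hat A,V$ on $B_{1/2}(x)$, uniformly for large $|x|$. We may now regard (\ref{hodge}) as a linear homogeneous system for $Z$ with uniformly smooth coefficients. This gives $|\partial^kZ(x)|\leq C_k\|Z\|_{L^6(B_1(x))}$, and (\ref{pointwise}) follows.
\end{proof}

From now on we use these atlases and coordinates. The function $\ell$ need no longer be linear, but it is $W^{2,6}_{loc}$ and $O(r)$.

On an end we use the orthonormal frame $e_0=T/u,\,e_1,e_2,e_3$. Here the $e_i$ are the lifts, orthogonal to $T$, of the frame obtained by orthonormalising the coordinate vectors with respect to $h$. The connection coefficients of $\bg$ in this frame are linear in $(\partial h,\partial u,\Theta)$. They are therefore $O(|Z|)$, and they and all their derivatives are $o(1/r)$. In particular,
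\begin{equation}\label{small}
|\mathbf{Rm}|+|\nabla T|+|\bF|+|\bD\bF|+|\hat F|=o(1/r).
\end{equation}

\section{The Potential at Infinity}\label{Spotential}

We need a theorem of Rellich-Kato type for sections of a vector bundle. The method is classical \cite{Kato,FH,KT}. We give the proof because our potential is matrix-valued and only the curvature of our connection is known to decay.

\begin{lemma}\label{rellich}
Let $h$ be a smooth metric on an exterior region, with $h-\mathring g=o(1)$ and $\partial h=o(1/r)$. Consider a Euclidean vector bundle with a metric connection $D$, whose curvature $\mathcal R$ is $o(1/r)$. Let $\mathsf M$ be a bounded symmetric endomorphism with $\mathsf M\geq c>0$ and $D\mathsf M=o(1/r)$, and put $P=D^iD_i+\mathsf M$. If a smooth section $\psi\in L^2$ satisfies
\begin{equation}\label{helmholtz}
|P\psi|\leq o(1/r)\,(|\psi|+|D\psi|),
\end{equation}
then $\psi$ vanishes near infinity.
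\end{lemma}

\begin{proof}
Pairing $P\psi$ with $\psi$ times the square of a cutoff shows that $D\psi\in L^2$ near infinity. Let $Y=r\nabla r$ and let $\kappa>0$ be small. Choose $R$ so that for $r\geq R$,
\[
|\nabla Y-\mathrm{Id}|+\big||\nabla r|^2-1\big|+\big|Y(|\nabla r|^2)\big|+|r\Delta r-2|+r|\mathcal R|+r|D\mathsf M|\leq\kappa
\]
and $r|P\psi|\leq\kappa(|\psi|+|D\psi|)$. The constants $C$ below depend only on $c$ and $\sup|\mathsf M|$.

Let $\phi(r)$ be a smooth bounded function such that $p=\phi'$ satisfies $p\geq0$ and $|rp'|\leq\kappa$. For a section $s$ compactly supported in $\{r>R\}$, set
\[
v=e^\phi s,\qquad Bv=D_Yv+v,\qquad \mathsf W=\mathsf M+p^2|\nabla r|^2,\qquad I=\int|Dv|^2+(1+p^2)|v|^2.
\]
Then $\|Bv/r\|_{L^2}\leq CI^{1/2}$, and
\begin{equation}\label{conjugated}
e^\phi Ps=D^iD_iv+\mathsf Wv-\frac{2p}rBv+\frac brv,\qquad b=p(2-r\Delta r)-rp'|\nabla r|^2.
\end{equation}
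Note that $|b|\leq2\kappa(1+p)$. Integration by parts gives
\begin{align*}
-\int\ip{D^iD_iv}{Bv}&=\int\nabla^iY^j\ip{D_iv}{D_jv}+(1-\tfrac12\dv Y)|Dv|^2+\ip{D^iv}{Y^j\mathcal R_{ij}v}\\
&\geq\tfrac12\int|Dv|^2-C\kappa I,\\
-\int\ip{\mathsf Wv}{Bv}&=\int(\tfrac12\dv Y-1)\ip{\mathsf Wv}{v}+\tfrac12\ip{(D_Y\mathsf W)v}{v}\\
&\geq\tfrac12\int(c+p^2)|v|^2-C\kappa I,
\end{align*}
where we used $|D_Y\mathsf W|\leq C\kappa(1+p^2)$. When paired with $-Bv$, the third term of (\ref{conjugated}) is non-negative, and the fourth contributes at least $-C\kappa I$. For small $\kappa$ we obtain $I\leq C\|re^\phi Ps\|_{L^2}I^{1/2}$, and hence
\begin{equation}\label{carleman}
\int e^{2\phi}(|s|^2+|Ds|^2)\leq C\int r^2e^{2\phi}|Ps|^2.
\end{equation}

Let $\chi$ be a cutoff supported in $\{r>R\}$ and equal to 1 for $r\geq R+1$. Then (\ref{carleman}) holds for $s=\chi\psi$. Indeed, a further cutoff on $\{\rho<r<2\rho\}$ adds to $rPs$ a commutator bounded by $C(|\psi|+|D\psi|)$ on that annulus. This tends to zero in $L^2$ as $\rho\to\infty$, and $\phi$ is bounded.

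Given $\tau>0$, take $\phi(r)=\tau\int_0^r\zeta_L$, which is admissible for all large $L$ by (\ref{cutoff}). If $\kappa$ is small, the part of the right side of (\ref{carleman}) over $\{r\geq R+1\}$ is absorbed by the left side. This leaves
\[
\int_{R+1\leq r\leq L}e^{2\tau r}|\psi|^2\leq C_\psi e^{2\tau(R+1)},
\]
with $R$ and $C_\psi$ independent of $\tau$ and $L$. Letting $L\to\infty$ and then $\tau\to\infty$ shows that $\psi=0$ for $r>R+1$.
\end{proof}

\begin{theorem}\label{parallel}
On any stationary end, $V$ approaches a single adjoint orbit $\mathcal O\subset\lie g$ at infinity. Let $\Pi$ be the nearest point projection onto $\mathcal O$. Then for large $r$, the section $U=\Pi(V)$ satisfies
\[
\bD U=0,\qquad[U,V]=0,\qquad[U,\bF]=0,\qquad |V-U|\in W^{1,6}_{-1/2}.
\]
\end{theorem}

\begin{proof}
Since $V$ is bounded, there is a sequence of points tending to infinity along which the orbit of $V$ converges to some orbit $\mathcal O$. The function $\dist(V,\mathcal O)$ is gauge invariant, and its gradient is bounded by $|\hat DV|\in L^6_{-3/2}$. By Theorem \ref{standard}(i), it tends to zero and lies in $W^{1,6}_{-1/2}$. The orbit is a compact submanifold, so $\Pi$ is smooth and equivariant on a tubular neighbourhood of it. Hence $U$ is a smooth section for large $r$, and $|V-U|=\dist(V,\mathcal O)$.

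For $v$ near $\mathcal O$, the tangent space of $\mathcal O$ at $\Pi v$ is $\lie m_v=[\Pi v,\lie g]$, and the normal space is $\lie c_v=\ker\ad_{\Pi v}$. As $v-\Pi v$ is normal, we have $[U,V]=0$. Since $\Pi$ is constant along normal directions, $d\Pi_v$ vanishes on $\lie c_v$. There is therefore a unique endomorphism $\Lambda(v)$ of $\lie g$, vanishing on $\lie c_v$, such that
\[
d\Pi_v(y)=\Lambda(v)[\Pi v,y]\qquad\text{for all }y\in\lie g.
\]
It is equivariant, and it is smooth in $v$ because $\ad_{\Pi v}$ has constant rank.

Define
\[
\psi=[U,\bF].
\]
Equivariant maps obey the chain rule for covariant derivatives, so (\ref{potential}) gives
\begin{equation}\label{DU}
\bD U=d\Pi_V(i_T\bF)=\Lambda(V)\,i_T\psi.
\end{equation}
Differentiating once more and using (\ref{small}), we find
\begin{equation}\label{DUbounds}
|\bD U|\leq C|\psi|,\qquad|\bD^2U|\leq C(|\psi|+|\bD\psi|).
\end{equation}

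Let $\Box=\bD^\mu\bD_\mu$. By the Yang-Mills equation and the Bianchi identity, $\Box\bF$ is a sum of contractions of $[\bF,\bF]$ and of $\mathbf{Rm}\otimes\bF$. The Jacobi identity then gives $|[U,\Box\bF]|\leq C(|\bF|+|\mathbf{Rm}|)|\psi|$. We also have
\[
\Box\psi=[\Box U,\bF]+2[\bD^\mu U,\bD_\mu\bF]+[U,\Box\bF].
\]
Together with (\ref{small}) and (\ref{DUbounds}), this yields the closed inequality
\begin{equation}\label{closed}
|\Box\psi|\leq o(1/r)\,(|\psi|+|\bD\psi|).
\end{equation}

Now regard the frame components $\psi_{ab}$ as a section of six copies of the adjoint bundle over $\Omega$. On a section $s$ independent of $t$, (\ref{KK}) gives $\bD_{e_0}s=-u^{-1}[V,s]$ and $\bD_{e_i}s=\hat D_{e_i}s$. The connection coefficients of the frame and their derivatives are $o(1/r)$, so (\ref{closed}) becomes
\[
\big|\hat D^i\hat D_i\psi_{ab}-u^{-2}[V,[V,\psi_{ab}]]\big|\leq o(1/r)\,(|\psi|+|\hat D\psi|).
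\]
Each $\psi_{ab}$ takes values in $\lie m_V$, so it is annihilated by the orthogonal projection $\mathrm{pr}_{\lie c_V}$. We therefore have (\ref{helmholtz}) with
\[
\mathsf M=-u^{-2}\ad_V^2+\mathrm{pr}_{\lie c_V}.
\]
This is a symmetric endomorphism depending smoothly and equivariantly on $(u,V)$, so $\hat D\mathsf M=o(1/r)$. Since $\ad_V$ is skew, $\mathsf M$ is positive definite when $u=1$ and $V\in\mathcal O$. By compactness of $\mathcal O$, it is uniformly positive for large $r$. Finally, $\psi\in L^2$ by (\ref{decay}). Lemma \ref{rellich} gives $\psi=0$ near infinity, and then $\bD U=0$ by (\ref{DU}).
\end{proof}

Only the end enters this argument, so it applies equally to black holes, rotating or not. For $\hat G=SU(2)$, it says that either $V\to0$ or $\bF$ is an embedded Maxwell field outside a compact set. The modes of \cite{BHSV} with non-zero potential at infinity thus have no exact counterparts that satisfy (\ref{decay}) and are non-abelian near infinity. There is no conflict with the rotating black holes found numerically in \cite{KK}, whose potential vanishes at infinity.

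\section{Staticity}\label{Sstatic}

We begin with two identities. The first is the local form of the identity of Sudarsky and Wald \cite{SW1,SW2}, with the mean curvature retained. The second is standard.

\begin{lemma}\label{identities}
Let $T$ be a Killing field of a smooth solution of (\ref{EYM}), and suppose $\bD W=i_T\bF$. On a spacelike hypersurface $S$, write $T=Nn+X$. Then
\begin{align}
\dv_S\big(HX-K(X)-2\ip WE\big)&=N\big(|K|^2+2|E|^2-H^2\big),\label{SW}\\
\Delta_SN&=\big(|K|^2+\bRic(n,n)\big)N-X(H),\label{jacobi}
\end{align}
and $\bRic(n,n)\geq0$.
\end{lemma}

\begin{proof}
Equations (\ref{KID}) hold with $W$ in place of $V$. The Codazzi equation gives $\dv_S(K-Hg)(X)=\bRic(n,X)=-2\ip E{i_XF}$. Hence
\[
\dv_S(HX-K(X))=2\ip E{i_XF}+N(|K|^2-H^2).
\]
The Gauss constraint gives $\dv_S\ip WE=\ip E{i_XF}-N|E|^2$, and (\ref{SW}) follows. Equation (\ref{jacobi}) states that the first variation of $H$ along the isometric flow of $T$ is zero. The sign of $\bRic(n,n)$ is read from (\ref{EYM}).
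\end{proof}

We will use the following continuation principle. \emph{For an analytic connection on a simply connected manifold, a parallel section defined on a connected open set extends to a global parallel section.} To see this, transport a germ radially over an analytic coordinate ball. The result is analytic and its covariant derivative vanishes on an open set, hence on the ball. So germs continue along all paths, and the monodromy theorem applies.

Until the end of Theorem \ref{soliton}, we fix a strictly stationary soliton. For a graph $\{t=f(x)\}$, put $\eta=\theta+df$. The graph is spacelike when $u|\eta|_h<1$. With $w=(1-u^2|\eta|_h^2)^{-1/2}$, we then have
\begin{equation}\label{graph}
\begin{gathered}
g=h-u^2\eta\otimes\eta,\qquad n=w(T/u+u\eta^\sharp),\qquad N=uw,\qquad X^\flat=-u^2\eta,\\
H[f]=u^{-1}\dv_h(u^2w\eta),
\end{gathered}
\end{equation}
where the $h$-dual $\eta^\sharp$ is lifted orthogonally to $T$. Write $H_0=H[0]$. On the end, $K$ differs from the derivative of the frame components of $n$ by connection coefficients. Thus, if $w$ is bounded,
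\begin{equation}\label{Kbound}
|K|\leq C(|\partial\eta|+|Z|),\qquad|\partial\eta|\leq C(|K|+|Z|).
\end{equation}

We first move the slice $\{t=0\}$ to the rest frame.

\begin{lemma}\label{restframe}
After adding an exact form to $\theta$, we may assume that $\theta$ is smooth and
\[
c_0:=\sup u|\theta|_h<1,\qquad\theta\in W^{1,6}_{-1/2},\qquad\partial^k\theta=o(1/r)\ \ (k\geq1),\qquad rH_0\in L^2.
\]
\end{lemma}

\begin{proof}
Extend $\ell$ to $\M$ with a cutoff, and apply Theorem \ref{standard}(iii) to the metric $u^4h$. This gives $f_1\in\ell+W^{2,6}_{1/2}$ such that $\theta_1=\theta-df_1\in W^{1,6}_{-1/2}$ satisfies
\[
d\theta_1=\Theta,\qquad\dv_h(u^2\theta_1)=0.
\]
This system is elliptic, so $\theta_1$ is smooth. Interior estimates for $\theta_1-\theta_1(x)$ on $B_1(x)$, together with (\ref{pointwise}), give $\partial^k\theta_1=o(1/r)$ for $k\geq1$.

Since $f_1=O(r)$ and $\theta_1\to0$, the form
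\[
\theta'=\theta_1+d(\zeta_Lf_1)=\zeta_L\theta+(1-\zeta_L)\theta_1+f_1d\zeta_L
\]
has $\sup u|\theta'|_h<1$ for large $L$. This remains true if $\zeta_Lf_1$ is replaced by a smooth compactly supported function close to it in $C^1$. We take the resulting form as the new $\theta$.

Near infinity $\theta=\theta_1$, so $H_0=u\ip{dw}{\theta}$ there. Hence $r|H_0|\leq C|\theta|^2\,r(|\partial\theta|+|Z|)$. This is a product of three $L^6$ functions, so it lies in $L^2$.
\end{proof}

The next lemma uses the covering argument of Gannon \cite{Gannon}, and Penrose's theorem in the following form \cite{Penrose,Gannon}. Suppose a globally hyperbolic spacetime satisfies the null energy condition, and a compact surface bounds a closed non-compact region of a spacelike Cauchy surface. If the future null normal pointing into that region has negative expansion, then the spacetime is null geodesically incomplete.

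\begin{lemma}\label{global}
The manifold $\M$ is simply connected, and the section $U$ of Theorem \ref{parallel} extends to $\M$ with $\bD U=0$.
\end{lemma}

\begin{proof}
The metric $h$ is complete, and $u$ lies between positive constants. Along a causal curve we have $(1-c_0)|\dot x|_h\leq u|\dot t|$, so $\{t=0\}$ is a Cauchy surface. Along a null geodesic, $u^2(\dot t+\theta(\dot x))=\pm u|\dot x|_h$ is constant. The velocity is therefore bounded, and the geodesic is complete. Both statements also hold over the universal cover of $\M$, and the null energy condition follows from (\ref{EYM}).

On $\{t=0\}$ we have $|\partial g|+|K|=o(1/r)$. A large coordinate sphere thus has inward null expansion $-2/r+o(1/r)<0$. If $\M$ were not simply connected, its universal cover would contain at least two copies of the end. The region on the inner side of a large sphere in one copy would be non-compact, contradicting Penrose's theorem.

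By the continuation principle, $U$ extends to $\M$ with $\hat DU=0$. The relation $[U,V]=0$ persists by analyticity, so $\bD U=0$.
\end{proof}

We would now like to integrate (\ref{SW}) over a maximal slice. The existence theorems of \cite{Bmax,BCO,CW} assume more decay of derivatives than (\ref{pointwise}) provides. We therefore construct approximately maximal slices directly, with a regularisation like the one used for Jang's equation in \cite{SY}.

\begin{proposition}\label{slices}
For each $\epsilon\in(0,1]$ there is a smooth $f\in H^2(\M)$ whose graph is spacelike and satisfies $H[f]=\epsilon f$. With $C$ independent of $\epsilon$,
\begin{equation}\label{uniform}
\sup w+\sup|\epsilon f|+\int\big(|df|^2+\epsilon f^2\big)\leq C.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\epsilon_1\geq1$ such that $2u|dH_0|\leq(1-c_0)\epsilon_1$ on $\M$. We apply the continuity method to
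\begin{equation}\label{path}
H[f]=\epsilon f+\sigma H_0,
\end{equation}
in the open subset of the unweighted space $C^{2,\alpha}(\M)$ where $\sup u|\eta|_h<1$. First $\sigma$ decreases from 1 to 0 with $\epsilon=\epsilon_1$. Then $\epsilon$ decreases to the given value with $\sigma=0$. At the starting point, $f=0$ is a solution.

The linearisation of (\ref{path}) is uniformly elliptic with zeroth order coefficient $-\epsilon<0$. By the maximum principle and Schauder estimates, it is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$. So the set of parameters admitting a solution is open. Solutions are smooth, with bounded derivatives of all orders.

For the a priori bounds, note that any bounded $C^2$ function $\phi$ has a sequence of points along which $\phi\to\sup\phi$, $d\phi\to0$ and $\nabla^2\phi\leq o(1)$. Such points are found by maximising $\phi-\beta r$ and letting $\beta\downarrow0$. Applied to $\pm f$, this gives $|\epsilon f|\leq\sup|H_0|$.

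On the graph, $H$ is the restriction of the spacetime function $\tau=\epsilon t+\sigma H_0$. Hence $X(H)=\epsilon-Nn(\tau)$. From (\ref{graph}),
\[
n(t)=w\big(u^{-1}-u\ip\eta\theta\big)\geq(1-c_0)w/u,\qquad|n(H_0)|\leq w|dH_0|.
\]
Equation (\ref{jacobi}) and the choice of $\epsilon_1$ now give
\[
\Delta_SN\geq Nn(\tau)-\epsilon\geq\epsilon\big(\tfrac12(1-c_0)w^2-1\big).
\]
Along a sequence as above for $N=uw$, we conclude that $\limsup w^2\leq2/(1-c_0)$. This bounds $\sup N$, and hence $\sup w$, independently of $\epsilon$ and $\sigma$.

Equation (\ref{path}) is therefore uniformly elliptic, with $df$ and the right side uniformly bounded. The interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and Schauder estimates give
\begin{equation}\label{schauder}
\|df\|_{C^{1,\alpha}(\M)}\leq C,
\end{equation}
again independently of $\epsilon$ and $\sigma$. By the Arzel\`a-Ascoli theorem on compact sets, the set of parameters admitting a solution is closed. This proves existence.

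Now let $\sigma=0$. Subtracting $uH_0$ from $uH[f]$, we can write the equation as
\begin{equation}\label{linear}
\dv_h(\mathsf a\,df)=\epsilon uf-uH_0.
\end{equation}
Here $\mathsf a$ is the average of the derivative of the map $\eta\mapsto u^2w\eta$ along the segment from $\theta$ to $\theta+df$. It is symmetric, uniformly positive, bounded and Lipschitz. Test (\ref{linear}) with $e^{-\beta r}f$, which is permitted because $f$ and $df$ are bounded. For small $\beta$, the term containing the derivative of the weight is absorbed. Since $H_0\in L^2$, letting $\beta\to0$ gives $f\in H^1$. Interior estimates summed over unit balls then give $f\in H^2$. Finally, testing with $f$ and using Theorem \ref{standard}(ii),
\[
\int\mathsf a(df,df)+\epsilon uf^2=\int uH_0f\leq C\|rH_0\|_{L^2}\|df\|_{L^2}.
\]
This completes the proof of (\ref{uniform}).
\end{proof}

\begin{theorem}\label{soliton}
For every strictly stationary soliton, $\theta$ is exact and $\hat DV=0$. After a change of time coordinate and of gauge, the solution is therefore static and purely magnetic:
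\[
\bg=-u^2dt^2+h,\qquad\bA=\hat A.
\]
\end{theorem}

\begin{proof}
Let $W=V-U$. By Theorem \ref{parallel} and Lemma \ref{global}, we have $\bD W=i_T\bF$ everywhere and $W\in L^6$.

Consider the graph of the solution $f_\epsilon$ of Proposition \ref{slices}. Uniformly in $\epsilon$, its metric is equivalent to $h$, its lapse lies between positive constants, and $|E|\leq C|\bF|$. Also $X\in L^6$, since $\theta\in L^6$ and $df_\epsilon\in L^2\cap L^\infty$.

Integrate (\ref{SW}) against a cutoff which falls from 1 to 0 on $\Omega_R=\{R<r<2R\}$. H\"older's inequality gives $\|\cdot\|_{L^2(\Omega_R)}\leq CR\|\cdot\|_{L^6(\Omega_R)}$. So the left side contributes at most
\begin{equation}\label{flux}
\frac CR\int_{\Omega_R}\big(|K||X|+|W||E|\big)\leq C\big(\|K\|_{L^2(\Omega_R)}\|X\|_{L^6}+\|\bF\|_{L^2(\Omega_R)}\|W\|_{L^6}\big).
\end{equation}
This tends to zero as $R\to\infty$, because (\ref{Kbound}) gives
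\[
\|K\|_{L^2(\Omega_R)}\leq C\|\partial^2f_\epsilon\|_{L^2(\Omega_R)}+C\big\|r(|\partial\theta|+|Z|)\big\|_{L^6(\Omega_R)}\to0.
\]
It follows from (\ref{SW}) and (\ref{uniform}) that
\begin{equation}\label{almost}
\int|K|^2+|E|^2\leq C\int H^2=C\epsilon^2\int f_\epsilon^2\leq C\epsilon.
\end{equation}

Fix $x_0\in\M$. By (\ref{schauder}), along some sequence $\epsilon\to0$ the functions $f_\epsilon-f_\epsilon(x_0)$ converge in $C^2_{loc}$ to a function $f$. Its graph has bounded $w$, and $df\in L^2\cap L^\infty$. By (\ref{almost}) it has $K=0$ and $E=0$. In particular it is maximal, and hence smooth.

On this graph $X$ is a Killing field of $g$, by (\ref{KID}). We have $\eta\in L^6$, and (\ref{Kbound}) gives $|\partial\eta|\leq C|Z|$, so $\eta\in W^{1,6}_{-1/2}$. Thus $X\to0$ at infinity and $g-\mathring g\in W^{1,6}_{-1/2}$. Let $y^i$ be the $g$-harmonic functions of Theorem \ref{standard}(iii). The functions $X(y^i)$ are harmonic and tend to zero, so they vanish. Hence $X=0$ near infinity, and being a Killing field, $X$ vanishes everywhere.

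By (\ref{graph}), $\theta=-df$. Moreover $i_T\bF=-NE=0$ along the graph, so $\hat DV=0$ by (\ref{potential}). In the time coordinate $t'=t-f$ we have $\bA=\hat A-Vdt'$, and the gauge transformation $\exp(t'V)$ removes the last term.
\end{proof}

For analytic solutions we can allow ergoregions and a horizon. As in \cite{SW1}, we now assume a maximal slice; \cite{CW} gives general conditions for its existence. The boundary below represents the bifurcation surface of a non-rotating black hole. Nothing is assumed about the charge, or about the potential at infinity or on the horizon.

\begin{theorem}\label{blackhole}
Let $(\bg,\bA)$ be an analytic solution of (\ref{EYM}) on a simply connected spacetime, with a Killing field $T$ and a section $V$ such that $\bD V=i_T\bF$. Suppose these restrict to a stationary end $\mathbb R\times\Omega$ with $\ell=0$. Let $S$ be a connected maximal spacelike hypersurface which is the union of $\{0\}\times\Omega$ and a compact set. Suppose that $\partial S$ is empty or connected, and that $T=0$ on $\partial S$. Then $K=0$, and $T$ is timelike and normal to $S$ on $S\setminus\partial S$. The region swept out by $S\setminus\partial S$ under the flow of $T$ is therefore static.
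\end{theorem}

\begin{proof}
The section $U$ of Theorem \ref{parallel} extends to the spacetime by the continuation principle. Put $W=V-U$. We have $N\to1$ at infinity and $N=0$ on $\partial S$, so (\ref{jacobi}) and the maximum principle give $N>0$ on $S\setminus\partial S$.

We integrate (\ref{SW}) over $S$. Since $K\in L^6_{-3/2}$ and $X,W\in L^6$, there is no contribution from infinity, as in (\ref{flux}). On $\partial S$ we have $X=0$, so only the flux of $\ip WE$ remains. If $\partial S$ is empty or $W=0$ on $\partial S$, we conclude that $K=0$.

Otherwise, choose $p\in\partial S$ with $W(p)\neq0$. We claim that $W(p)$ also extends to a parallel section. Let $\mathcal L_T$ be the gauge covariant Lie derivative. Since $T$ is Killing and $\bD W=i_T\bF$, the operator $\mathcal L_T+\ad_W$ annihilates $\bF$ and commutes with $\bD$. It therefore annihilates every $\bD^k\bF$.

At $p$, the operator $\mathcal L_T$ is the algebraic action of $\nabla T$ on tensor indices. The skew endomorphism $\nabla T(p)$ vanishes on $T_p\partial S$, so it generates a boost of the normal plane. Its action on tensors is thus diagonalisable with real eigenvalues. It commutes with $\ad_{W(p)}$, which is diagonalisable with imaginary eigenvalues. The kernel of the sum is then the intersection of the two kernels, and so
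\[
[W(p),\bD^k\bF(p)]=0\qquad\text{for all }k.
\]
By analyticity, in the radial gauge centred at $p$ the constant $W(p)$ commutes with $\bF$ near $p$. In that gauge $\bA_\nu(x)=\int_0^1sx^\mu\bF_{\mu\nu}(sx)\,ds$, so the constant is parallel. It extends to a global parallel section $U_1$, as claimed. Both $W$ and $U_1$ are parallel along the connected surface $\partial S$, so they agree there.

We can now use the duality rotation by which Sudarsky and Wald treat the Maxwell case. Let $\upsilon=U_1/|U_1|$. The two-form $\varphi=\ip\upsilon\bF$ is closed, coclosed and invariant under $T$. With $\star$ the Hodge star, choose $\alpha$ so that $\tilde\varphi=\cos\alpha\,\varphi+\sin\alpha\,{\star\varphi}$ satisfies $\int_{\partial S}\star\tilde\varphi=0$. The form $i_T\tilde\varphi$ is closed, so it equals $dv$ for some function $v$. This function is invariant under $T$ and constant on $\partial S$. By Theorem \ref{standard}(i) we may normalise it so that $v\in L^6(S)$. Put
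\[
\tilde\bF=\bF+(\tilde\varphi-\varphi)\upsilon,\qquad\tilde W=W+(v-\ip W\upsilon)\upsilon.
\]
Then $\bD^\mu\tilde\bF_{\mu\nu}=0$ and $\bD\tilde W=i_T\tilde\bF$. By duality invariance, $\tilde\bF$ has the same stress tensor as $\bF$. These are the only properties used in deriving (\ref{SW}), so that identity holds for $(\tilde\bF,\tilde W)$. On $\partial S$ we have $\tilde W=v\upsilon$, so the boundary flux is a multiple of $\int_{\partial S}\star\tilde\varphi=0$. Again we conclude that $K=0$.

In all cases $X$ is now a Killing field of $S$. If $\partial S$ is non-empty, then $X$ vanishes on a surface, and hence identically. If $\partial S$ is empty, then $X=0$ by the argument with harmonic functions in Theorem \ref{soliton}.
\end{proof}

\section{The First Law}\label{Sfirstlaw}

We say that $G\in\mathcal C$ is \emph{irreducible at infinity} if every solution of (\ref{stabiliser}) on an exterior region is a constant in $\lie z$. For $SU(2)$, this means that the data is not an embedded Maxwell field on any exterior region. We now come to the main result.

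\begin{theorem}\label{main}
Let $G\in\mathcal C$ have future timelike energy-momentum. Suppose that for some $V_\infty\in\lie g$,
\[
dm+V_\infty\cdot dQ=0\qquad\text{on }T_G\mathcal C,
\]
and let $(N,X,V)$ be the generator.
\begin{enumerate}[(i)]
\item Outside a compact set there is $U\in V_\infty+W^{2,2}_{-1/2}$ with $DU=0$ and $[U,E]=0$. In particular, if $G$ is irreducible at infinity then $V_\infty\in\lie z$.
\item If there is no ergoregion, then the Killing development of $G$ is a real-analytic, static, purely magnetic solution. Moreover $\M$ is simply connected, $DV=0$ and $Q=0$.
\item Suppose that there is no ergoregion, or that $G$ is irreducible at infinity, or that $\M$ is simply connected and $(A,\varepsilon)$ is analytic. Then $U$ extends to a solution of (\ref{stabiliser}) on $\M$, we have $V_\infty\cdot Q=0$, and
\[
dm=0\quad\text{and}\quad V_\infty\cdot dQ=0\qquad\text{on }T_G\mathcal C.
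\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{development}, Theorem \ref{parallel} applies, and $\mathcal O$ is the orbit of $V_\infty$. Since $\Pi$ is equivariant, the formula $U=\Pi(V)$ holds in the original gauge. As $\Pi$ is smooth and fixes $V_\infty$, we get $U-V_\infty\in W^{2,2}_{-1/2}$. Restricting $\bD U=0$ and $[U,\bF]=0$ to $\{t=0\}$ gives (\ref{stabiliser}).

(ii) Everything except $Q=0$ follows from Lemma \ref{development}, Proposition \ref{regularity}, Lemma \ref{global} and Theorem \ref{soliton}. The central part of $Q$ vanishes because $E_{\lie z}$ is divergence free on $\M$. For the other part, $DV=0$ and (\ref{KID}) give $NE_{\lie k}=i_XF_{\lie k}$, which lies in $L^2_{-5/2}$. Hence $R^{-1}\int_{\Omega_R}|E_{\lie k}|\to0$, and $Q_{\lie k}=0$.

(iii) In the first case $U$ extends by Lemma \ref{global}. In the second it is a central constant. In the third it extends by the continuation principle, and $[U,\varepsilon]=0$ persists by analyticity. In each case $D\Phi_G^*(0,0,U)=0$. Theorem \ref{mccormick} with $\xi_\infty=(0,V_\infty)$ then gives $V_\infty\cdot dQ=0$ on $T_G\mathcal C$, and so $dm=0$ there as well. Finally, $\ip UE$ is divergence free, and $\ip{U-V_\infty}E$ has no flux at infinity by the estimate in (\ref{flux}). Therefore $V_\infty\cdot Q=0$.
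\end{proof}

In the absence of an ergoregion, the equivalence between the first law and generalised stationarity can thus be replaced by the following.

\begin{corollary}
Let $G\in\mathcal C$ have future timelike energy-momentum, and let $V_\infty\in\lie g$. The following are equivalent:
\begin{enumerate}[(i)]
\item The first law (\ref{firstlaw}) holds on $T_G\mathcal C$, with no ergoregion.
\item $G$ is a critical point of $m$ on $\mathcal C$, with an everywhere timelike generator of the form $(N,X,0)$, whose Killing development is static and purely magnetic. In addition, (\ref{stabiliser}) has a solution $U\in V_\infty+W^{2,2}_{-1/2}$ on $\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (i). By Theorem \ref{main}, $V-U$ is parallel and tends to zero, so $V=U$. Subtracting $(0,0,U)$ from the generator gives $(N,X,0)$. This changes the Killing development only by a gauge transformation, so (ii) holds. Conversely, if (ii) holds then $D\Phi_G^*(N,X,U)=0$, and (i) follows from Theorem \ref{mccormick}.
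\end{proof}

\end{document}
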